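\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\kf}{\mathfrak{f}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A zero-free region for Hecke $L$-functions]{A short proof of an explicit zero-free region for Hecke $L$-functions}
\author{Claude}
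\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with slightly better constants, of Zaman's explicit zero-free region for the $L$-functions of the narrow ray class characters of a number field. It uses Weil's explicit formula, one weight function, and one zero repulsion inequality valid for characters of every order. The numerical work consists of six values of an elementary function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $K$ is a number field, $n_K$ is its degree, $d_K$ is the absolute value of its discriminant, and $\kq\subseteq\cO_K$ is a non-zero ideal of norm $\N\kq$. By a Hecke character $\chi$ modulo $\kq$ we mean a character of the narrow ray class group modulo $\kq$. We write $\operatorname{ord}\chi$ for its order and $\chi_0$ for the principal character. The $L$-function of $\chi$ is the continuation of
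\[
L(s,\chi)=\sum_{(\kn,\kq)=1}\chi(\kn)(\N\kn)^{-s},\qquad s=\sigma+it,\quad \sigma>1.
\]
For $\kq=\cO_K$ and $\chi=\chi_0$ this is the Dedekind zeta function $\zeta_K(s)$.

To count prime ideals in ray classes uniformly in $K$ and $\kq$, one needs to know how close to $\sigma=1$ these functions can vanish. Heath-Brown \cite{HB} studied this question in great numerical detail for $K=\mathbb{Q}$, and Zaman \cite{Zaman} extended his method to all number fields. Our purpose is to give a short proof of Zaman's zero-free region \cite[Theorem 1.1]{Zaman}, in the somewhat stronger form below.

Fix a function $\nu:[1,\infty)\to[1,\infty)$ with $\nu(x)\to\infty$ as $x\to\infty$, and put
\[
\cL:=\log d_K+\tfrac34\log\N\kq+n_K\,\nu(n_K).
\]

\begin{thm}\label{thm:main}
Let $d_K(\N\kq)n_K^{n_K}$ be large enough in terms of $\nu$. For every integer $r\ge1$, the functions $L(s,\chi)$ with $\chi$ modulo $\kq$ and $\operatorname{ord}\chi\ge r$ have between them at most one zero, counted with multiplicity, in the region
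\[
\sigma\ge1-\frac{c}{\cL},\quad |t|\le1,\qquad\text{where}\quad
c=\begin{cases}
0.18&\text{if }r\ge6,\\
0.15&\text{if }r=5,\\
0.125&\text{if }r\le4.
\end{cases}
\]
Such a zero is real and belongs to a real character.
\end{thm}

The case $\kq=\cO_K$, $r=1$ gives the following.

\begin{cor}\label{cor:zeta}
For large $d_Kn_K^{n_K}$, the only possible zero of $\zeta_K(s)$ with
\[
\sigma\ge1-\frac{0.125}{\log d_K+n_K\,\nu(n_K)},\qquad |t|\le1,
\]
is a single simple real zero.
\end{cor}

\begin{rem*}
In \cite{Zaman} the function $\nu\ge4$ is increasing with $\nu(x)\gg\log(x+4)$, and $c$ equals $0.1764$, $0.1489$, $0.1227$ and $0.0875$ for $r\ge6$, $r=5$, $2\le r\le4$ and $r=1$ respectively. Our statements therefore contain Theorem 1.1 and Corollary 1.2 of that paper. We do not treat its further theorems on regions with two zeros, the Deuring--Heilbronn phenomenon and zero density.
\end{rem*}

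Earlier explicit regions are due to Kadiri \cite{Kadiri} for $\zeta_K(s)$ and to Ahn and Kwon \cite{AK} for an individual Hecke $L$-function. Very recently, following \cite{OpenAI}, preprints of Cureton and Thorner \cite{CT} and of Liu \cite{Liu} have given zero-free half-planes over every number field; see the introduction of \cite{Liu} for an account. Those conclusions are far stronger than Theorem \ref{thm:main}, but the method is much deeper, involving metaplectic theta functions and large sieves for power residue symbols. We use none of it. What we offer is a simple proof.

The proof in \cite{Zaman} starts from the convexity bound and a Jensen-type formula and develops three explicit inequalities. It uses Weiss's log-free zero density estimate to find a gap in the ordinates of the zeros near $\sigma=1$. It then examines the extremal zeros case by case, according to the orders of their characters and to which zeros are real, with tables of numerically optimized parameters.

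We keep the outline of \cite{HB,Zaman}: show that a zero near $\sigma=1$ repels the others, and then apply a smoothed inequality inside the critical strip. Two changes shorten it.

First, we obtain the one explicit inequality that we need directly from Weil's formula, by dividing the test function by a hyperbolic cosine. This device comes from the discriminant bounds of Odlyzko and Poitou \cite{Poitou,Odlyzko}. Bellotti, Trudgian and Yang \cite[Section 3]{BTY} wrote down the same weight for the Riemann zeta function, as a refinement of ideas of Stechkin and Kadiri. They noted its positivity and the factor $2$ that it gains, and then worked with an approximation to it. We use it as it stands.

Second, we dispose of all unwanted poles at once. Most of the cases in \cite{Zaman} arise because a product of characters may be principal, and the resulting pole has to be offset against nearby zeros. We do this by one application of the Cauchy--Schwarz inequality (Lemma \ref{lem:dom}), with a weighted graph to keep the accounts (Proposition \ref{prop:graph}). As far as we know, this formulation is new. It applies to arbitrary zeros, not just extremal ones, so no zero density theorem is needed. It also accounts for the improvement when $r=1$.

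Section \ref{sec:prelim} states the two classical results that we quote and introduces the weight. Section \ref{sec:label} sets up notation for zeros. The explicit inequality is proved in Section \ref{sec:EI}, zero repulsion in Section \ref{sec:repulsion}, and Theorem \ref{thm:main} in Section \ref{sec:ZFR}.

\section{Preliminaries}\label{sec:prelim}

If $d_K(\N\kq)n_K^{n_K}\to\infty$ then $\cL\to\infty$. The notation $o(\cdot)$ refers to this limit, and all estimates are uniform in $K$, $\kq$ and $\chi$. Since $n_K\nu(n_K)\le\cL$ and $\nu(x)\to\infty$, we have $n_K=o(\cL)$.

\subsection{Hecke $L$-functions}
Let $\chi^*$ be the primitive character inducing $\chi$, and let $\kf_\chi\mid\kq$ be its conductor. Put $E_0(\chi)=1$ if $\chi=\chi_0$, and $E_0(\chi)=0$ otherwise. In $\sigma>0$ the functions $L(s,\chi)$ and $L(s,\chi^*)$ have the same zeros $\rho=\beta+i\gamma$. From now on ``zero'' refers only to these. They satisfy $\beta<1$, and by the functional equation they are permuted, with multiplicities, by $\rho\mapsto1-\bar\rho$.

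The gamma factor $L_\infty(s,\chi)$ is a product of $n_K$ terms, each equal to $\pi^{-s/2}\Gamma(\frac s2)$ or $\pi^{-(s+1)/2}\Gamma(\frac{s+1}2)$. Stirling's formula gives
\begin{equation}\label{eq:gamma}
\frac{L_\infty'}{L_\infty}(\tfrac12+iy,\chi)\ll n_K\log(|y|+2).
\end{equation}
We quote two standard results. As usual, $\Lambda_K$ is the von Mangoldt function of $K$.

\begin{lem}[{\cite[Lemma 5.4]{LO}}]\label{lem:count}
For real $y$, the number of zeros of $L(s,\chi)$ with $|\gamma-y|\le1$ is $\ll\log(d_K\N\kf_\chi)+n_K\log(|y|+2)$, with an absolute implied constant.
\end{lem}

\begin{lem}[Weil's explicit formula]\label{lem:weil}
Let $h\in C_c^2(\R)$ be real and even, and let $H(s)=\int_\R h(x)e^{(s-1/2)x}\,dx$. Then, for real $t$,
\begin{align*}
2\sum_{\kn}\frac{\Lambda_K(\kn)}{\sqrt{\N\kn}}\,&h(\log\N\kn)\Re\big\{\chi^*(\kn)(\N\kn)^{-it}\big\}\\
={}&h(0)\log(d_K\N\kf_\chi)+E_0(\chi)\big(H(1-it)+H(-it)\big)-\sum_\rho H(\rho-it)\\
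&+\frac1\pi\int_\R H(\tfrac12+iy)\Re\frac{L_\infty'}{L_\infty}(\tfrac12+iy+it,\chi)\,dy,
\end{align*}
where $\rho$ runs over the zeros of $L(s,\chi)$ with multiplicity.
\end{lem}

This is the formula of \cite{Weil} for the test function $h(x)e^{-itx}$; see also \cite[Section 5.5]{IK}. Everything converges absolutely, since $H(\beta+iy)\ll_h(1+y^2)^{-1}$ for $0\le\beta\le1$.

\subsection{Elementary Estimates}
Our weight is a rescaling of one from \cite[Section 7]{HB}. Let $g(x)=\sqrt{30}\,x(1-x)$ on $[0,1]$ and $g(x)=0$ elsewhere, and set
\[
f(x):=\int_\R g(x')g(x'+x)\,dx'=
\begin{cases}1-5x^2+5|x|^3-|x|^5&\text{if }|x|\le1,\\0&\text{otherwise.}\end{cases}
\]
Then $f$ is even, non-negative and of class $C^2$, and $f(0)=1$. Integration by parts gives
\begin{equation}\label{eq:F}
F(s):=\int_0^1f(x)e^{-sx}\,dx=\frac{s^5-10s^3+30s^2-120+30(s+2)^2e^{-s}}{s^6}.
\end{equation}
The function $F$ is positive and decreasing on $\R$, with $F(0)=\frac5{12}$, and $|F(s)|\le F(\Re s)$ for all complex $s$. We need the following values of \eqref{eq:F}, truncated to four decimals:
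\begin{equation}\label{eq:values}
\begin{array}{c|cccccc}
s&-2.3&-1.55&-1.4&1&1.44&3.68\\ \hline
F(s)&0.8304&0.6482&0.6186&0.3274&0.2973&0.1961
\end{array}
\end{equation}

The next lemma compares the contribution of a pole with that of a zero at the same height.

\begin{lem}\label{lem:dom}
For $a\ge0$ and real $y$,
\[
0\le\Re F(iy)\le\big(1+\tfrac a2\big)\Re F(a+iy).
\]
\end{lem}

\begin{proof}
Since $e^{-a|x|}$ is the Fourier transform of a positive measure, the Hermitian form
\[
\langle m,m'\rangle=\iint e^{-a|x-x'|}\,dm(x)\,\bar{dm'(x')}
\]
on complex measures on $[0,1]$ is positive semidefinite. For $dm=g(x)e^{iyx}\,dx$, the definition of $f$ gives
\[
\langle m,m\rangle=2\Re F(a+iy),\qquad |m([0,1])|^2=2\Re F(iy).
\]
Let $m'=\frac12(\delta_0+\delta_1+a\,dx)$, where $\delta_0,\delta_1$ are unit point masses. (This is the weight measure of a segment \cite[Theorem 2]{Willerton}.) Direct integration shows that $\int e^{-a|x-x'|}\,dm'(x')=1$ for every $x\in[0,1]$. Hence $\langle m,m'\rangle=m([0,1])$ and $\langle m',m'\rangle=1+\frac a2$. Now apply the Cauchy--Schwarz inequality.
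\end{proof}

\section{Labelling of Zeros}\label{sec:label}

A \emph{twist} is a pair $\psi=(\chi,t)$, with $\chi$ a character modulo $\kq$ and $t\in\R$. We write
\[
\psi(\kn):=\chi(\kn)(\N\kn)^{-it}\quad\text{for }(\kn,\kq)=1,\qquad Q(\psi):=\log(d_K\N\kf_\chi).
\]
Twists form a group under $(\chi,t)(\chi',t')=(\chi\chi',t+t')$. The identity is $1=(\chi_0,0)$, and the inverse of $\psi$ is $\bar\psi=(\bar\chi,-t)$.

To keep track of multiplicities, we label the zeros of all the functions $L(s,\chi)$ by triples $z=(\chi,\rho,j)$. Here $\rho=\beta+i\gamma$ is a zero of $L(s,\chi)$, and $j$ runs from $1$ to its multiplicity. Put
\[
\lambda_z:=(1-\beta)\cL,\qquad\gamma_z:=\gamma,\qquad\omega_z:=(\chi,\gamma),
\]
and
\[
\cZ(\ell,T):=\{z:\lambda_z\le\ell,\ |\gamma_z|\le T\}.
\]
The conjugate $\bar z=(\bar\chi,\bar\rho,j)$ is again a zero, with $\lambda_{\bar z}=\lambda_z$ and $\omega_{\bar z}=\bar{\omega_z}$. We call $z$ \emph{real} if $z=\bar z$, that is, if $\chi$ and $\rho$ are both real.

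\section{Smoothed Explicit Inequality}\label{sec:EI}

Fix $X>0$ and $\theta\in[0,1]$. We shall use only $(X,\theta)=(8,0)$ and $(5,0.46)$, and implied constants may depend on $X$. Let $Y=X\cL$ and $\sigma_0=1-\theta/\cL$. For a twist $\psi=(\chi,t)$ and $\lambda\ge0$, define
\begin{align*}
S(\psi)&:=\frac1Y\sum_{(\kn,\kq)=1}\frac{\Lambda_K(\kn)}{(\N\kn)^{\sigma_0}+(\N\kn)^{1-\sigma_0}}\,f\Big(\frac{\log\N\kn}{Y}\Big)\Re\psi(\kn),\\
P_\lambda(\psi)&:=E_0(\chi)\Re F\big(X(\lambda-\theta)+iYt\big).
\end{align*}

\begin{prop}\label{prop:EI}
Let $\psi=(\chi,t)$ with $|t|\le7$. Let $\cE$ be a set of at most three zeros, of any characters, each with $\lambda_z\le1$. Assume that $\cE$ contains every zero $z$ with $\lambda_z<\theta$ and $|\gamma_z-t|\le1$. Then, uniformly in $\psi$ and $\cE$,
\[
S(\psi)\le\frac{Q(\psi)}{4Y}+P_0(\psi)-\sum_{z\in\cE}P_{\lambda_z}(\psi\,\bar{\omega_z})+o(1).
\]
\end{prop}

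\begin{proof}
We may assume $\sigma_0\ge\frac34$. Put $\alpha=\sigma_0-\frac12$ and take $h(x)=f(x/Y)/\cosh\alpha x$ in Lemma \ref{lem:weil}. Since $h$ is even,
\begin{equation}\label{eq:ReH}
\Re H(\beta+iy)=\int_\R\kappa(x)\cos xy\,dx,\qquad
\kappa(x)=f(x/Y)\,\frac{\cosh((\beta-\frac12)x)}{\cosh\alpha x}.
\end{equation}
This is unchanged by $\beta\mapsto1-\beta$. On the lines $\beta=\sigma_0$ and $\beta=1-\sigma_0$ it equals $2Y\Re F(iYy)\ge0$. Between them it is harmonic and tends uniformly to $0$ as $|y|\to\infty$. The minimum principle gives
\begin{equation}\label{eq:inside}
\Re H(\beta+iy)\ge0\qquad(1-\sigma_0\le\beta\le\sigma_0).
\end{equation}

Next let $\beta=1-\lambda/\cL$ with $0\le\lambda\le1$, and put $\delta=(\theta-\lambda)/\cL$. Then $|\delta|\le1/\cL$ and
\[
\kappa(x)=f(x/Y)\cosh\delta x+f(x/Y)\sinh\delta x\,\tanh\alpha x.
\]
Replacing $\tanh\alpha x$ by the sign of $x$ turns $\kappa(x)$ into $f(x/Y)e^{\delta|x|}$, with error $O(e^{-|x|/2})$. Hence
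\begin{equation}\label{eq:near}
\Re H(\beta+iy)=2Y\Re F\big(X(\lambda-\theta)-iYy\big)+O(1).
\end{equation}
For $j\le2$, the $j$th derivatives of $f(x/Y)\cosh\delta x$ and $f(x/Y)\sinh\delta x$ are $O(\cL^{-j})$, and the latter function is itself $O(|x|/\cL)$. The first two derivatives of $\tanh\alpha x$ are $O(e^{-|x|/2})$. So $\kappa''(x)\ll\cL^{-2}+\cL^{-1}(1+|x|)e^{-|x|/2}$ on the support $|x|\le Y$. Integrating \eqref{eq:ReH} by parts twice, we find for the same $\beta$ that
\begin{equation}\label{eq:far}
\Re H(\beta+iy)\ll\cL^{-1}y^{-2}.
\end{equation}

Now take real parts in Lemma \ref{lem:weil}. On the left, the ideals coprime to $\kq$ give exactly $4YS(\psi)$. At most $n_KM$ prime ideals have norm $\le M$, so the remaining ideals give
\[
\ll\sum_{\kp\mid\kq}\frac{\log\N\kp}{(\N\kp)^{3/4}}\ll n_KM+M^{-3/4}\log\N\kq,
\]
which is $o(\cL)$ for $M=(\cL/n_K)^{1/2}$. As $h$ and $h''$ are $O(e^{-|x|/4})$, we have $H(\frac12+iy)\ll(1+y^2)^{-1}$. By \eqref{eq:gamma}, the integral on the right is therefore $O(n_K)=o(\cL)$. The polar term is $4YP_0(\psi)+O(1)$, by \eqref{eq:near} and symmetry. Thus
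\[
4YS(\psi)=Q(\psi)+4YP_0(\psi)-\sum_\rho\Re H(\rho-it)+o(\cL).
\]

It remains to bound the sum over $\rho$ from below. A zero $z\in\cE$ belonging to $\chi$, together with its reflection in the critical line, contributes $4YP_{\lambda_z}(\psi\,\bar{\omega_z})+O(1)$ by \eqref{eq:near}. If $z\in\cE$ belongs to another character, then $P_{\lambda_z}(\psi\,\bar{\omega_z})=0$. Of the remaining zeros, those with $1-\sigma_0\le\beta\le\sigma_0$ may be discarded by \eqref{eq:inside}. All the others have $|\gamma-t|>1$, by the hypothesis on $\cE$ and symmetry. By \eqref{eq:far} and Lemma \ref{lem:count}, they contribute
\[
\ll\sum_{k\ge1}\frac{\cL\log(k+2)}{\cL k^2}\ll1.
\]
Dividing by $4Y$ completes the proof.
\end{proof}

We shall combine these inequalities by means of the following observation.

\begin{lem}\label{lem:gram}
Let $(\psi_u)$ be a finite family of twists with weights $b_u>0$. Put $A=\sum_ub_u^2$ and $B=(\sum_ub_u)^2$, and assume $B\ge4A$. Then
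\[
\sum_{u,w}b_ub_w\Big(\frac{Q(\psi_u\bar{\psi_w})}{4Y}-S(\psi_u\bar{\psi_w})\Big)\le\frac{B-A}{3X}.
\]
\end{lem}

\begin{proof}
The sum $\sum b_ub_wS(\psi_u\bar{\psi_w})$ is a combination of the numbers $|\sum_ub_u\psi_u(\kn)|^2$ with non-negative coefficients, so it is non-negative. The terms with $u=w$ have trivial conductor, and $B\le\frac43(B-A)$. Therefore
\[
\sum_{u,w}b_ub_wQ(\psi_u\bar{\psi_w})\le B\log d_K+(B-A)\log\N\kq\le\tfrac43(B-A)\cL.\qedhere
\]
\end{proof}

\section{Zero Repulsion}\label{sec:repulsion}

In this section $X=8$ and $\theta=0$, so the last hypothesis of Proposition \ref{prop:EI} holds automatically. Lemma \ref{lem:dom} with $a=8\lambda$ says that
\begin{equation}\label{eq:dom}
0\le P_0(\psi)\le(1+4\lambda)P_\lambda(\psi)\qquad\text{for every twist }\psi.
\end{equation}
Let $G$ be a finite simple graph with all degrees at most $3$, in which each edge $u\sim v$ has a length $\ell_{uv}\in[0,1]$.

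\begin{defn}
A \emph{realization} of $G$ assigns a twist $\psi_u=(\chi_u,t_u)$ to each vertex $u$, and a zero $z_{uv}$ to each ordered pair of adjacent vertices, in such a way that:
\begin{enumerate}[(i)]
\item the zero $z=z_{uv}$ has $\omega_z=\psi_u\bar{\psi_v}$ and $\lambda_z\le\ell_{uv}$;
\item for each fixed $u$, the zeros $z_{uv}$ are distinct;
\item $|t_u-t_w|\le7$ for all vertices $u,w$.
\end{enumerate}
\end{defn}

Neither the twists nor their characters are required to be distinct.

\begin{prop}\label{prop:graph}
Fix $G$, its lengths, and vertex weights $b_u>0$ with $B\ge4A$, in the notation of Lemma \ref{lem:gram}. Suppose that
\begin{equation}\label{eq:local}
\sum_{u:\,u\sim v}\frac{b_u}{1+4\ell_{uv}}\ge b_v\qquad\text{for every vertex }v,
\end{equation}
and that
\begin{equation}\label{eq:global}
W:=\sum_v\sum_{u:\,u\sim v}b_ub_vF(8\ell_{uv})>\frac{9A+B}{24}.
\end{equation}
Then $G$ has no realization once $\cL$ is large enough.
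\end{prop}

\begin{proof}
Suppose that there is one, and write $\lambda_{uv}=\lambda_{z_{uv}}$. Proposition \ref{prop:EI} with $\psi=\psi_u\bar{\psi_w}$ and $\cE=\{z_{uv}:v\sim u\}$ gives
\[
\sum_{v:\,v\sim u}P_{\lambda_{uv}}(\psi_v\bar{\psi_w})-P_0(\psi_u\bar{\psi_w})
\le\frac{Q(\psi_u\bar{\psi_w})}{4Y}-S(\psi_u\bar{\psi_w})+o(1).
\]
Multiply by $b_ub_w$, sum over $u$ and $w$, and apply Lemma \ref{lem:gram}. After renaming $u$ as $v$ in the terms $P_0$, we obtain
\[
\sum_{v,w}b_w\Big[\sum_{u:\,u\sim v}b_uP_{\lambda_{uv}}(\psi_v\bar{\psi_w})-b_vP_0(\psi_v\bar{\psi_w})\Big]\le\frac{B-A}{24}+o(1).
\]
Every bracket is non-negative, by \eqref{eq:dom} and \eqref{eq:local}. We may therefore keep only the terms with $v=w$. Since $P_{\lambda_{uv}}(1)=F(8\lambda_{uv})\ge F(8\ell_{uv})$ and $P_0(1)=\frac5{12}$, they give
\[
W-\frac{5A}{12}\le\frac{B-A}{24}+o(1).
\]
This contradicts \eqref{eq:global} for large $\cL$.
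\end{proof}

\begin{cor}\label{cor:repulsion}
The following hold for large $\cL$.
\begin{enumerate}[(a)]
\item Every zero in $\cZ(\frac18,1)$ is real.
\item The set $\cZ(\frac18,1)$ has at most one element.
\item If $z\in\cZ(0.18,1)$ is not real, then $\cZ(0.46,5)=\{z,\bar z\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Consider the following path, square and ladder, in which each vertex is shown by its weight:
\[
\setlength{\arraycolsep}{2pt}
\text{(a)}\quad\begin{array}{ccccccccc}1&-&3&-&4&-&3&-&1\end{array}
\qquad\quad
\text{(b)}\quad\begin{array}{ccc}1&-&1\\ |&&|\\1&-&1\end{array}
\qquad\quad
\text{(c)}\quad\begin{array}{ccccc}2&-&3&-&2\\ |&&|&&|\\2&-&3&-&2\end{array}
\]
In (a) and (b), all edges have length $\frac18$. In (c), horizontal edges have length $0.18$ and vertical edges have length $0.46$.

A counterexample to (a) is a non-real $z\in\cZ(\frac18,1)$. Given (a), a counterexample to (b) is a pair of distinct real zeros $z,z'\in\cZ(\frac18,1)$. A counterexample to (c) is a non-real $z\in\cZ(0.18,1)$ together with some $z'\in\cZ(0.46,5)\setminus\{z,\bar z\}$.

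Each counterexample realizes the corresponding graph. Give the vertices integer coordinates $(j,k)$, with $k=0$ on the path, and put $\psi_{(j,k)}=\omega_z^j\omega_{z'}^k$. Let $z_{uv}$ be $z$, $\bar z$, $z'$ or $\bar{z'}$ according as $u-v$ is $(1,0)$, $(-1,0)$, $(0,1)$ or $(0,-1)$. Then (i) is clear. For (ii), the sets $\{z,\bar z\}$ and $\{z',\bar{z'}\}$ are disjoint, no vertex has two vertical edges, and two horizontal edges meet only in (a) and (c), where $z\ne\bar z$. For (iii), the differences $|t_u-t_w|$ are at most $4$, $0$ and $2+5$ respectively.

It remains to check the hypotheses of Proposition \ref{prop:graph}. In (a) and (b), condition \eqref{eq:local} asks that the neighbours of each vertex $v$ have total weight at least $\frac32b_v$, which they do. In (c), the denominators in \eqref{eq:local} are less than $2$ on horizontal edges and less than $3$ on vertical edges. The condition follows from $\frac32+\frac23\ge2$ at a corner and $\frac42+\frac33\ge3$ at a middle vertex. Finally, \eqref{eq:values} gives
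\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
&A&B&W&(9A+B)/24\\ \hline
\text{(a)}&36&144&60F(1)>19.6&19.5\\
\text{(b)}&4&16&8F(1)>2.6&2.166\ldots\\
\text{(c)}&34&196&48F(1.44)+34F(3.68)>20.93&20.916\ldots
\end{array}
\]
So $B\ge4A$ and \eqref{eq:global} hold in each case, and there are no counterexamples for large $\cL$.
\end{proof}

\begin{rem*}
Up to constant factors, the square and the ladder encode the polynomials $(1+\cos x)(1+\cos y)$ and $(\frac34+\cos x)^2(1+\cos y)$. Polynomials of these shapes are used for zero repulsion in \cite[Sections 8 and 9]{Zaman}, following \cite{HB}. The role of the graph is to decide which zeros to retain in each term.
\end{rem*}

\section{Zero-Free Region}\label{sec:ZFR}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $r\le4$, the theorem follows from parts (a) and (b) of Corollary \ref{cor:repulsion}. For $r\ge5$ it suffices to rule out a zero $z$, with character $\chi$, such that $|\gamma_z|\le1$ and either
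\[
\operatorname{ord}\chi\ge6,\quad\lambda_z\le0.18,\qquad\text{or}\qquad\operatorname{ord}\chi=5,\quad\lambda_z\le0.15.
\]
Suppose that $z$ is such a zero, and write $\omega=\omega_z$ and $\lambda=\lambda_z$. As $z$ is not real, Corollary \ref{cor:repulsion}(c) gives $\cZ(0.46,5)=\{z,\bar z\}$.

Take $X=5$ and $\theta=0.46$. For $|k|\le4$ we have $|k\gamma_z|+1\le5$, so Proposition \ref{prop:EI} applies to $\psi=\omega^k$ with $\cE=\{z,\bar z\}$. It gives
\[
P_\lambda(\omega^{k-1})+P_\lambda(\omega^{k+1})-P_0(\omega^k)\le\frac{Q(\omega^k)}{4Y}-S(\omega^k)+o(1).
\]
We combine these by Lemma \ref{lem:gram}, using the twists $1,\omega,\dots,\omega^4$ with the weights $1,3,4,3,1$ once more. The inequality of index $k$ is then multiplied by $36,30,17,6,1$ for $|k|=0,1,2,3,4$, and $(B-A)/(3X)=7.2$. Since $\operatorname{ord}\chi\ge5$, both $P_0(\omega^j)$ and $P_\lambda(\omega^j)$ vanish for $1\le|j|\le4$. Also $P_\lambda(\omega^{-5})=P_\lambda(\omega^5)$. What remains is
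\[
60F(5\lambda-2.3)+2P_\lambda(\omega^5)\le36F(-2.3)+7.2+o(1).
\]
As $F(-2.3)<0.8305$, the right side is less than $37.1$ for large $\cL$.

If $\operatorname{ord}\chi\ge6$, then $P_\lambda(\omega^5)=0$, and the left side is at least $60F(-1.4)>37.11$. If $\operatorname{ord}\chi=5$, then $|P_\lambda(\omega^5)|\le F(5\lambda-2.3)$, and the left side is at least $58F(-1.55)>37.5$. In both cases we have a contradiction.
\end{proof}

\end{document}
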